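\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\on}{\operatorname}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Bor}{\on{Bor}}
\newcommand{\Fuk}{\on{Fuk}^{\#}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Id}{\on{Id}}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\ainfty}{{$A_\infty$\ }}

\begin{document}

\title{Floer field theory without Cerf theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of the $2+1$-dimensional Floer field
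theories of Wehrheim and Woodward, for all coprime ranks and degrees.
Independence of the decomposition of a bordism is proved by nesting
two Heegaard splittings.  Neither Cerf theory nor the
Reidemeister--Singer theorem is used, and a single Mayer--Vietoris
argument replaces the verification of the Cerf moves.  The functors
depend on the bundle over the bordism.  This dependence is suppressed
in the original statement, and we show that in rank at least two it
cannot be removed by any choice of bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Atiyah--Floer conjecture predicts that the instanton homology
\cite{Fl} of a three-manifold can be computed from Lagrangian
submanifolds in the moduli space of flat connections on a splitting
surface.  Donaldson and Fukaya proposed that behind this prediction
lies a field theory, in which surfaces give categories and
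three-dimensional bordisms give functors.  Wehrheim and Woodward
\cite{WW} constructed such a theory for each pair of coprime positive
integers $r,d$.  A surface $X$ is sent to the extended Fukaya category
$\Fuk(M(X))$ of the moduli space of central curvature connections of
rank $r$, degree $d$ and fixed determinant.  A bordism $Y$ with at
most one handle gives a Lagrangian correspondence $L(Y)$, and is sent
to the functor
$$ \Phi(L(Y)): \Fuk(M(X_-)) \to \Fuk(M(X_+)) $$
of Ma'u--Wehrheim--Woodward \cite{MWW}.  The main theorem of \cite{WW}
asserts that these assignments extend to all connected bordisms,
compatibly with gluing.

The difficulty is to show that the composite functor does not depend
on how the bordism is cut up.  In \cite{WW} two decompositions are
joined by a generic path of functions, which by a theorem of
Gay--Kirby \cite{GK} can be taken to have connected level sets.  Each
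of the resulting Cerf moves is then matched with an embedded
composition of correspondences.  The treatments of Wehrheim \cite{We}
and, for a related theory, Cazassus \cite{Ca} follow the same plan, and
\cite[Remark 2.2.12]{WW} sketches a variant based on the
Reidemeister--Singer theorem.  In rank two, invariance of the
resulting groups for closed manifolds can also be deduced from a
comparison with instanton homology, see Daemi--Fukaya--Lipyanskiy
\cite{DFL} and Wuebben \cite{Wu}.

In this paper we prove the theorem without any uniqueness result for
decompositions.  Call a bordism an \emph{hourglass} if it is obtained
from a thickened surface by attaching $1$-handles on both sides.
Compression bodies are examples.  Every hourglass has a Lagrangian
correspondence, and we prove one relation:
\begin{equation} \label{relation}
L(Y_1) \circ L(Y_2) = L(Y_1 \cup Y_2) \quad
\text{if $Y_1$, $Y_2$ and $Y_1 \cup Y_2$ are hourglasses,}
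\end{equation}
the composition being embedded.  The proof uses only the twisted
cohomology and the fundamental group of $Y_1 \cup Y_2$, so it does not
matter how the cutting surface sits inside it.  This freedom is what
makes Cerf theory unnecessary.  Two Heegaard surfaces of a bordism can
be made disjoint, because arcs in a three-manifold generically miss
each other.  After choosing any Heegaard splitting of the region
between them, four applications of \eqref{relation} identify the two
composite functors.

Our statement differs from the printed one in one respect.  The
correspondence $L(Y)$ is built from a bundle over $Y$, identified at
the ends with the given bundles over $X_\pm$.  In \cite{WW} these data
are dropped, on the grounds that all gauge transformations act
trivially on $M(X)$ \cite[Lemma 3.3.6]{WW}.  That holds in determinant
one, but a general gauge transformation acts through the group
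$H^1(X;\Z/r)$.  We therefore keep the bundles.  Theorem \ref{main}
constructs the field theory on all bundle bordisms, for all coprime
$r,d$, with the same target category as in \cite{WW}.  If the action
of $H^1(X;\Z/r)$ is declared trivial, as it is in effect in \cite{WW},
we obtain the printed statement (Corollary \ref{forget}).  Without
such a convention that statement is false for every $r \ge 2$, however
the bundles are chosen (Proposition \ref{nogo}).

We quote three things: the existence of ordered Morse functions, the
classical properties of $M(X)$ needed to define its Fukaya category,
and the results of \cite{MWW} on functors for correspondences.  All
three are also quoted in \cite{WW}, and no result proved there is
used.  Several of the ideas are borrowed.  Nesting two splittings is
the first step in Lei's proof \cite{Lei} of the Reidemeister--Singer
theorem, which continues with the classification of splittings of
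handlebodies; that second step is the one we avoid.  Our proof of the
composition law is a form of the amalgamation of splittings in
Schultens \cite{Sch}.  The duality and Mayer--Vietoris arguments of
Section \ref{hourglasses} adapt those of \cite[Section 3]{WW}, and
background classes are used as in \cite{WWt}.  For $r=2$, Smith
\cite[Section 2.1]{Sm} points out that the group acting on $M(X)$ is a
non-split extension of the mapping class group by $H^1(X;\Z/2)$; this
is the phenomenon behind Proposition \ref{nogo}.

Section \ref{topology} reduces the construction of a field theory to
one relation among hourglasses.  Section \ref{moduli} proves that
relation for the moduli spaces.  Section \ref{functors} deduces the
main theorem and then discusses the role of the bundle.

\section{Field theories via Heegaard splittings}
\label{topology}

\subsection{Bordisms with bundles}

Fix coprime positive integers $r,d$.  Surfaces are closed, connected
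and oriented.  A bordism from $X_-$ to $X_+$ is a compact, connected,
oriented three-manifold $Y$ with an identification $\partial Y \cong
\ol{X}_- \sqcup X_+$.  Surfaces and bordisms, the latter taken up to
diffeomorphism relative to the boundary, form the category
$\Bor^0_{2+1}$.

\begin{definition} {\rm (Bundle bordism category)}
An object of $\Bor^{r,d}_{2+1}$ is a surface $X$ with a principal
$U(r)$-bundle $P$ of degree $d$.  A morphism from $(X_-,P_-)$ to
$(X_+,P_+)$ is represented by a bordism $Y$, a principal $U(r)$-bundle
$Q \to Y$, and an identification $Q|_{\partial Y} \cong P_- \sqcup
P_+$ covering that of the boundary.  Two representatives are
equivalent if they are related by a bundle isomorphism respecting the
boundary identifications.  Composition is gluing, and identities are
products.
\end{definition}

We usually omit $P$ and $Q$ from the notation and write $Y$ also for
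the morphism it represents.  In any category, juxtaposition denotes
composition from left to right, so $Y_1Y_2$ is $Y_1$ followed by
$Y_2$.  A surface in the interior of $Y$ that separates $X_-$ from
$X_+$ is homologous to $X_-$.  Hence $Q$ has degree $d$ on it, and
cutting along it factors the morphism.

\begin{definition} {\rm (Compression bodies and hourglasses)}
\begin{enumerate}
\item A bordism is \emph{ascending} if it is obtained from a collar of
  $X_-$ by attaching finitely many $1$-handles, possibly none, to the
  inner side.  Dually, it is then obtained from a collar of $X_+$ by
  attaching $2$-handles.  Exchanging $X_-$ and $X_+$ defines
  \emph{descending} bordisms.  The letters $A$ and $D$ always denote
  ascending and descending bordisms respectively.
\item A bordism is \emph{elementary} if it is ascending or descending
  with at most one handle.
\item A \emph{Heegaard splitting} of $Y$ is a factorization $Y = AD$.
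\item A bordism is an \emph{hourglass} if it has a factorization $Y =
  DA$.  The surface between $D$ and $A$ is its \emph{waist}.
\end{enumerate}
\end{definition}

The ascending bordisms are exactly the compositions of elementary
ascending ones, since the feet of a $1$-handle can be slid off the
handles attached before it.  In particular they are closed under
composition, and the same holds for descending bordisms.  Bordisms of
either kind are hourglasses.

\subsection{Nesting of Heegaard splittings}

\begin{lemma} \label{exist} {\rm (Existence of splittings)}
Every bordism has a Heegaard splitting.
\end{lemma}

\begin{proof}
By \cite[Theorems 8.1 and 4.8]{Mi}, there is a Morse function on the
triad $(Y;X_-,X_+)$ with no critical points of index $0$ or $3$, and
with those of index $1$ below those of index $2$.  Cut along a level
between the two groups.  This level is connected, since it arises from
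$X_-$ by adding tubes.
\end{proof}

\begin{lemma} \label{nest} {\rm (Nesting of splittings)}
If $AD = A'D'$, then there is a morphism $Z$ with
$$ A' = AZ, \qquad D = ZD'. $$
\end{lemma}

\begin{proof}
Realize both splittings in one representative $(Y,Q)$.  Let $K \subset
A$ be the union of $X_-$ and the cores of the $1$-handles, extended
through the collar to $X_-$.  Any neighborhood of $K$ contains the
image of $A$ under an isotopy of $Y$ that fixes $\partial Y$.  Indeed,
take the downward flow $\psi_t$ of a gradient-like vector field for
the handle decomposition of $A$, extended to $Y$ and rescaled to
vanish on $\partial Y$.  The compact sets $\psi_t(A)$ decrease and have
intersection $K$.  In the same way $D'$ can be shrunk into any
neighborhood of a set $K'$ consisting of $X_+$ and finitely many arcs.

Since $1+1<3$, a small isotopy supported in the interior of $Y$ moves
$K$ off $K'$.  Combining these isotopies gives a diffeomorphism
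$\psi$, isotopic to the identity relative to $\partial Y$, with
$\psi(A) \cap D' = \emptyset$.  By parallel transport along the
isotopy, $\psi$ lifts to an automorphism of $Q$ that is the identity
over $\partial Y$.  Transporting the first splitting by this lift does
not change the morphisms $A$ and $D$.  So we may assume $A \cap D' =
\emptyset$.

Let $Z$ be the closure of $Y \setminus (A \cup D')$.  Its boundary
consists of the two Heegaard surfaces, and it is connected because
they and $Y$ are.  By construction $A' = A \cup Z$ and $D = Z \cup
D'$.
\end{proof}

\begin{theorem} \label{extend} {\rm (Field theories from hourglasses)}
Let $\cC$ be a category.  Suppose that $\phi$ assigns an object of
$\cC$ to each object of $\Bor^{r,d}_{2+1}$, and a morphism $\phi(Y):
\phi(X_-) \to \phi(X_+)$ to each hourglass $Y$ from $X_-$ to $X_+$.
Suppose that $\phi$ preserves identities and that
\begin{equation} \label{mult}
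\phi(Y_1)\phi(Y_2) = \phi(Y_1Y_2) \quad
\text{whenever $Y_1$, $Y_2$ and $Y_1Y_2$ are hourglasses.}
\end{equation}
Then $\phi$ extends to a functor $\Phi: \Bor^{r,d}_{2+1} \to \cC$.  It
is the only functor that agrees with $\phi$ on elementary bordisms.
\end{theorem}

\begin{proof}
Given $Y$, choose a Heegaard splitting $Y = AD$ and set $\Phi(Y) =
\phi(A)\phi(D)$.  Let $Y = A'D'$ be a second splitting.  Take $Z$ as
in Lemma \ref{nest} and choose a splitting $Z = A''D''$.  Then $AA''$
is ascending, $D''D'$ is descending, and
$$ D = A''(D''D'), \qquad A' = (AA'')D''. $$
Applying \eqref{mult} to these four products gives
\begin{align*}
\phi(A)\,\phi(D) &= \phi(A)\,\phi(A'')\,\phi(D''D') \\
 &= \phi(AA'')\,\phi(D'')\,\phi(D') = \phi(A')\,\phi(D').
\end{align*}
So $\Phi$ is well defined.  By \eqref{mult} it agrees with $\phi$ on
hourglasses, and in particular it preserves identities.

Now let $Y_1 = A_1D_1$ and $Y_2 = A_2D_2$ be composable.  Choose a
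Heegaard splitting $D_1A_2 = AD$.  Since $D_1A_2$ is an hourglass,
\eqref{mult} gives $\phi(D_1)\phi(A_2) = \phi(D_1A_2) =
\phi(A)\phi(D)$.  Therefore
$$ \Phi(Y_1)\Phi(Y_2) = \phi(A_1)\phi(A)\phi(D)\phi(D_2)
 = \phi(A_1A)\,\phi(DD_2) = \Phi(Y_1Y_2), $$
because $(A_1A)(DD_2)$ is a Heegaard splitting of $Y_1Y_2$.
Uniqueness holds because, by Lemma \ref{exist}, every morphism is a
composition of elementary ones.
\end{proof}

\section{Moduli spaces of twisted representations}
\label{moduli}

\subsection{The holonomy description}

Let $G = SU(r)$, with Lie algebra $\g$ and adjoint group $\ol{G} =
PU(r)$, and let $\zeta = e^{2\pi i/r}$, regarded as a central element
of $G$.

\begin{definition} {\rm (Moduli spaces)}
Let $N$ be a surface or a bordism, carrying a principal $U(r)$-bundle
$Q$.  Let $\Lambda = Q/G$ be the determinant circle bundle and put
$\Gamma(N) = \pi_1(\Lambda)$.  The class $h \in \Gamma(N)$ of the
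fiber is central, and $\Gamma(N)/\langle h \rangle = \pi_1(N)$.  Define
$$ R(N) = \{ \rho \in \Hom(\Gamma(N),G) \mid \rho(h) = \zeta \},
\qquad M(N) = R(N)/\ol{G}, $$
where $\ol{G}$ acts by conjugation.  For a bordism $Y$, let $L(Y)$ be
the image of the restriction map $M(Y) \to M(X_-) \times M(X_+)$.
\end{definition}

The spaces $M(N)$ do not depend on base points and are functorial for
bundle maps.  So $L(Y)$ depends only on the morphism represented by
$Y$, and for an identity morphism it is the diagonal.  For $\rho \in
R(N)$, the representation $\on{Ad} \circ \rho$ descends to $\pi_1(N)$.
We write $H^k(N;\g_\rho)$ for the cohomology of the resulting local
system.

The following standard lemma, compare \cite[Section 6]{AB}, serves only
to identify $M(X)$ and $L(Y)$ with the spaces used in \cite{WW}.

\begin{lemma} {\rm (Comparison with connections)}
Fix a connection $\delta$ on $\Lambda$.  Holonomy identifies the space
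of central curvature connections on $Q$ with determinant $\delta$,
modulo gauge transformations of determinant one, with $M(N)$.  The
identification commutes with restriction to the boundary.
\end{lemma}

\begin{proof}
A connection form $a$ with determinant $\delta$ is determined by its
traceless part $a_0$.  This is a connection on the principal
$G$-bundle $Q \to \Lambda$, and it is flat exactly when $a$ has central
curvature.  The paths $t \mapsto q e^{it/r}$, $0 \le t \le 2\pi$, are
horizontal for $a_0$ and cover a fiber of $\Lambda$ once.  Hence the
holonomy of $a_0$ sends $h$ to $\zeta$, and the center of $U(r)$ acts
on $Q$ by parallel transport along the fibers.  It follows that an
automorphism of $Q \to \Lambda$ relating two such flat connections
commutes with the center, and so is a gauge transformation of $Q \to
N$ of determinant one.  This proves injectivity.

Given $\rho \in R(N)$, form the flat $G$-bundle $Q_\rho \to \Lambda$,
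and let $e^{it/r}$ act on it by parallel transport for time $t$ along
the fibers of $\Lambda$.  Since $\rho(h) = \zeta$, this makes $Q_\rho$
a $U(r)$-bundle over $N$ with determinant $\Lambda$.  Adding
$\delta/r$ to the flat connection gives a central curvature
connection.  The isomorphisms $Q_\rho \to Q$ inducing the identity on
$\Lambda$ are the sections of a bundle over $N$ with fiber $G$.  One
exists because $G$ is $2$-connected and $\dim N \le 3$.
\end{proof}

\subsection{Moduli spaces for surfaces}

For a surface $X$ of genus $g = g(X)$, the group $\Gamma(X)$ is
generated by the central element $h$ and lifts $\alpha_j,\beta_j$ of
the usual generators of $\pi_1(X)$, with the relation $\prod_{j=1}^g
[\alpha_j,\beta_j] = h^{\pm d}$.

\begin{lemma} \label{irred} {\rm (Irreducibility)}
The centralizer of any $\rho \in R(X)$ is the center of $G$, and
$H^0(X;\g_\rho) = H^2(X;\g_\rho) = 0$.
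\end{lemma}

\begin{proof}
Suppose $\rho$ preserves a subspace of $\mathbb{C}^r$ of dimension
$k$.  Taking determinants of the relation on this subspace gives
$\zeta^{kd} = 1$, so $r$ divides $k$.  Thus $\rho$ is irreducible.  Now
apply Schur's lemma and Poincar\'e duality.
\end{proof}

We quote the classical facts that allow one to speak of the Fukaya
category of $M(X)$.  Part (a) is in Goldman \cite{Go}, part (b) in
Atiyah--Bott \cite[Section 9]{AB}, and part (c) in Drezet--Narasimhan
\cite[Theorem F]{DN} and Meinrenken--Woodward \cite{MeW}.

\begin{theorem} \label{classical} {\rm (Moduli spaces for surfaces)}
\begin{enumerate}
\item The space $R(X) \subset G^{2g}$ is a compact submanifold.  Sending
  $\dot\rho$ to $\gamma \mapsto \dot\rho(\gamma)\rho(\gamma)^{-1}$
  identifies its tangent space with the space of cocycles
  $Z^1(\pi_1(X);\g_\rho)$.  The quotient $M(X)$ is a compact manifold
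  with tangent spaces $H^1(X;\g_\rho)$, on which the cup product and
  the trace form define a symplectic form $\omega$.
\item If $g = 0$ and $r>1$ then $M(X)$ is empty.  Otherwise it is
  nonempty, connected and simply connected, of dimension
  $(2g-2)(r^2-1)$.
\item The class $c_1(M(X))$ is divisible by two.  It equals $[\omega]$
  times a positive constant that depends only on $r$.
\end{enumerate}
\end{theorem}

In particular $w_2(M(X)) = 0$.  Since $\ol{G}$ acts freely on $R(X)$,
we can form the oriented vector bundle
$$ V_X = R(X) \times_{\ol{G}} \g \to M(X). $$
The \emph{background class} of $X$ is $b(X) = w_2(V_X^{\oplus g(X)}) =
g(X)\, w_2(V_X)$.

\subsection{Moduli spaces for hourglasses}
\label{hourglasses}

Empty manifolds and correspondences are allowed, and count as simply
connected.

\begin{lemma} \label{glue} {\rm (Gluing of representations)}
For any bordism $Y = Y_1 \cup_X Y_2$, restriction is a bijection
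$M(Y) \to M(Y_1) \times_{M(X)} M(Y_2)$.
\end{lemma}

\begin{proof}
With a base point over $X$, van Kampen's theorem gives $R(Y) = R(Y_1)
\times_{R(X)} R(Y_2)$.  Two classes that agree in $M(X)$ have
representatives that agree in $R(X)$, which proves surjectivity.
Suppose $\rho,\rho' \in R(Y)$ are conjugate by $g_1$ over $Y_1$ and by
$g_2$ over $Y_2$.  Then $g_1^{-1}g_2$ centralizes $\rho|_X$, so it is
central by Lemma \ref{irred}.  Hence $g_1$ conjugates $\rho$ to
$\rho'$.
\end{proof}

\begin{proposition} \label{lag} {\rm (Lagrangians for hourglasses)}
Let $Y$ be an hourglass from $X_-$ to $X_+$.
\begin{enumerate}
\item The space $M(Y)$ is a compact, connected, simply connected
  manifold with tangent spaces $H^1(Y;\g_\rho)$, and $H^2(Y;\g_\rho) =
  0$ for all $\rho \in R(Y)$.
\item Restriction $M(Y) \to M(X_-)^- \times M(X_+)$ is a Lagrangian
  embedding.
\item The class $w_2(L(Y))$ is the restriction of $b(X_-) + b(X_+)$.
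\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $Y = DA$ with waist $X_0$, and let $n = g(X_-) + g(X_+) -
2g(X_0)$ be the number of handles.  Then $Y$ is homotopy equivalent to
the wedge of $X_0$ and $n$ circles.  Hence $H^2(Y;\g_\rho) =
H^2(X_0;\g_\rho) = 0$.  Also $\Gamma(Y)$ is obtained from
$\Gamma(X_0)$ by adding $n$ generators, subject only to commuting with
$h$.  Since $\rho(h)$ is central,
\begin{equation} \label{bundle}
R(Y) = R(X_0) \times G^n, \qquad M(Y) = R(X_0) \times_{\ol{G}} G^n .
\end{equation}
So $M(Y)$ is a smooth fiber bundle over $M(X_0)$ with fiber $G^n$.
Base and fiber are compact, connected and simply connected, and hence
so is $M(Y)$.  The tangent space of $R(Y)$ is
$$ Z^1(\pi_1(X_0);\g_\rho) \oplus \g^n = Z^1(\pi_1(Y);\g_\rho), $$
and that of the orbit consists of the coboundaries.  This proves (a).
Restriction maps between these moduli spaces are given by evaluating
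words in the generators.  So they are smooth, and their derivatives
are the restriction maps on $H^1$.

(b) Since $A$ is obtained from a collar of $X_+$ by attaching
$2$-handles, $\Gamma(X_+) \to \Gamma(A)$ is onto.  Hence $M(A) \to
M(X_+)$ is injective, and likewise $M(D) \to M(X_-)$.  By Lemma
\ref{glue}, $M(Y) \to M(X_-) \times M(X_+)$ is injective.

With coefficients in $\g_\rho$, Poincar\'e--Lefschetz duality gives
$H^1(Y,\partial Y) \cong H^2(Y)^* = 0$ and $H^2(Y,\partial Y) \cong
H^1(Y)^*$.  The sequence of the pair therefore reads
$$ 0 \to H^1(Y) \to H^1(\partial Y) \to H^1(Y)^* \to 0 . $$
So the derivative of restriction is injective, with image of half the
dimension.  The image is isotropic, because the product of two classes
on $Y$ vanishes on the boundary cycle $[X_+] - [X_-]$.  As $M(Y)$ is
compact, (b) follows.

(c) Let $V = R(Y) \times_{\ol{G}} \g \to M(Y)$.  This is the pull-back
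of each of $V_{X_0}$, $V_{X_-}$ and $V_{X_+}$.  The left trivialization
$TG \cong G \times \g$ is equivariant for conjugation.  So by
\eqref{bundle}, $TM(Y)$ is the sum of $V^{\oplus n}$ and the pull-back
of $TM(X_0)$.  These bundles are oriented and $w_2(M(X_0)) = 0$, so
$$ w_2(M(Y)) = n\, w_2(V) = \bigl(g(X_-) + g(X_+)\bigr)\, w_2(V).
\qedhere $$
\end{proof}

\begin{remark} {\rm (Spin structures)}
In \cite[Theorem 3.4.3]{WW} the correspondences are said to be spin.
However, the structure group in \eqref{bundle} is $PU(r)$, whose
adjoint representation does not lift to the spin group when $r$ is
even.  This is the reason for the background classes.
\end{remark}

For correspondences $L_1 \subset M_0^- \times M_1$ and $L_2 \subset
M_1^- \times M_2$, the composition $L_1 \circ L_2$ is the image of
$L_1 \times_{M_1} L_2$ in $M_0 \times M_2$.  It is \emph{embedded} if
the fiber product is transverse and its projection is an embedding.

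\begin{proposition} \label{compose} {\rm (Composition of hourglasses)}
If $Y_1$, $Y_2$ and $Y = Y_1 \cup_X Y_2$ are hourglasses, then $L(Y_1)
\circ L(Y_2)$ is embedded and equal to $L(Y)$.
\end{proposition}

\begin{proof}
By Proposition \ref{lag} (b) and Lemma \ref{glue}, restriction is a
smooth bijection from $M(Y)$ onto $L(Y_1) \times_{M(X)} L(Y_2)$.  With
coefficients in $\g_\rho$ we have $H^0(X) = 0$ and $H^2(Y) = 0$, so
the Mayer--Vietoris sequence reads
$$ 0 \to H^1(Y) \to H^1(Y_1) \oplus H^1(Y_2) \to H^1(X) \to 0 . $$
Surjectivity on the right says that the fiber product is transverse.
Exactness at the other two places says that the bijection is a
diffeomorphism.  Under it, the projection to $M(X_-) \times M(X_+)$
becomes the restriction map of $Y$, which is an embedding with image
$L(Y)$.
\end{proof}

\section{Functors for bordisms}
\label{functors}

\subsection{Functors for correspondences}

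The target category is that of \cite[Section 4.1]{WW}.  The objects of
$A_\infty(4)/S$ are small $\Z_4$-graded \ainfty categories with a
shift functor $S$.  Its morphisms are \ainfty functors commuting with
$S$, taken up to homotopy $\simeq$ in the sense of \cite{MWW} and up
to composition with powers of $S$.

Consider compact monotone symplectic manifolds $M_j$ with a common
monotonicity constant, with $c_1(M_j)$ divisible by two, and hence with
$w_2(M_j) = 0$.  Equip each with a $4$-fold Maslov cover \cite{Se} and
a background class $b_j \in H^2(M_j;\Z/2)$, represented by a fixed
oriented vector bundle.  The objects of the extended Fukaya category
$\Fuk(M_j)$ are sequences of correspondences from a point to $M_j$, and
its morphisms are quilted Floer cochains.  By a \emph{brane} from
$M_0$ to $M_1$ we mean a compact, connected, simply connected
Lagrangian $L \subset M_0^- \times M_1$ with a grading, the
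orientation it induces, and a relative spin structure with background
$b_0 + b_1$.  Such an $L$ is monotone, with Maslov numbers divisible
by four, so it is admissible in the sense of \cite{MWW}.

\begin{theorem} \label{mww} {\rm (Ma'u--Wehrheim--Woodward
  \cite[Theorems 1.1, 1.2, Proposition 6.15]{MWW})}
\begin{enumerate}
\item A brane $L$ from $M_0$ to $M_1$ defines an \ainfty functor
  $\Phi(L): \Fuk(M_0) \to \Fuk(M_1)$, which appends $L$ to each
  object.  It commutes with $S$, and shifting the grading of $L$
  composes it with $S$.
\item If $L_1$ and $L_2$ are branes and $L_1 \circ L_2$ is embedded
  and is a brane for the induced structures, then $\Phi(L_2) \circ
  \Phi(L_1) \simeq \Phi(L_1 \circ L_2)$.
\item The functor of the diagonal is homotopic to the identity.
\end{enumerate}
\end{theorem}

For relatively spin correspondences on general manifolds, (b) and (c)
involve a change of background class by $w_2(M_1)$, see the discussion
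following \cite[Theorem 1.2]{MWW} and \cite{WWf,WWo}.  Here that class
vanishes.  An empty correspondence, or a pair with empty fiber
product, gives Floer complexes without generators, and so a functor
sending every object to a zero object.

\subsection{Floer field theory}

By Theorem \ref{classical}, the manifolds $M(X)$ satisfy the
hypotheses above.  Each has a $4$-fold Maslov cover, since $2c_1
\equiv 0 \bmod 4$, and this cover is unique up to isomorphism by
simple connectivity.  We form $\Fuk(M(X))$ using the background class
$b(X)$.

Let $Y$ be an hourglass.  Since $L(Y)$ is connected and simply
connected, it has a grading, unique up to shift.  By Proposition
\ref{lag} (c) it has a relative spin structure with background $b(X_-)
+ b(X_+)$, which is unique because $H^1(L(Y);\Z/2) = 0$.  So $L(Y)$
determines a morphism $[\Phi(L(Y))]$ in $A_\infty(4)/S$.

\begin{theorem} \label{main} {\rm (Floer field theory)}
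For all coprime positive integers $r,d$, the assignments
$$ X \mapsto \Fuk(M(X)), \qquad
   Y \mapsto [\Phi(L(Y))] \ \text{ for $Y$ elementary} $$
extend uniquely to a functor $\Phi: \Bor^{r,d}_{2+1} \to
A_\infty(4)/S$.
\end{theorem}

\begin{proof}
Put $\phi(X) = \Fuk(M(X))$, and $\phi(Y) = [\Phi(L(Y))]$ for every
hourglass $Y$.  By Theorem \ref{mww} (c), $\phi$ preserves identities.
Suppose $Y_1$, $Y_2$ and $Y_1Y_2$ are hourglasses.  By Proposition
\ref{compose}, the composition $L(Y_1) \circ L(Y_2)$ is embedded and
equals $L(Y_1Y_2)$.  By the uniqueness just noted, the brane structure
induced on it agrees with the chosen one up to a shift.  So Theorem
\ref{mww} (b) gives \eqref{mult}, and Theorem \ref{extend} applies.
\end{proof}

\begin{remark} {\rm (Symplectic-valued version)}
The proof uses Floer theory only through Theorem \ref{mww}.  It applies
equally when $\cC$ is the category of sequences of correspondences
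modulo embedded composition and grading shifts.  This gives the
corresponding form of \cite[Theorem 3.5.1]{WW}.
\end{remark}

\subsection{Dependence on the bundle}

This last subsection is not needed for Theorem \ref{main}.  It compares
that theorem with \cite[Theorem 4.2.1]{WW}, where the source category
is $\Bor^0_{2+1}$.  Fix a bundle $P_X$ of degree $d$ over each surface
$X$.  A \emph{bundle structure} on a bordism $Y$ is a bundle $Q \to Y$
identified with $P_{X_\pm}$ at the ends.

A class $k \in H^1(X;\Z/r)$ defines a symplectomorphism $t_k: [\rho]
\mapsto [\zeta^k \rho]$ of $M(X)$.  Let $u$ be a gauge transformation
of $P_X$, and let $k$ be the class of $\det u: X \to S^1$.  Then $u$
acts on $\Gamma(X)$ by $\gamma \mapsto \gamma h^{k(\gamma)}$.  So the
correspondence of its mapping cylinder is the graph of $t_{\pm k}$,
with the sign depending on the direction of the cylinder.  We call the
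functors $T_k$ of these graphs \emph{twists}.  Let $A_\infty(4)/(S,T)$
be the quotient of $A_\infty(4)/S$ by the congruence generated by $T_k
\sim \Id$.

\begin{corollary} \label{forget} {\rm (Bordisms without bundles)}
\begin{enumerate}
\item For a morphism $Y$ of $\Bor^0_{2+1}$, the functors $\Phi(Y,Q)$ of
  all bundle structures $Q$ form a nonempty finite set.  The set for
  $Y_1Y_2$ consists of the compositions of members of the sets for
  $Y_1$ and $Y_2$.
\item All members of this set agree in $A_\infty(4)/(S,T)$.  Hence the
  assignments of Theorem \ref{main} extend to a functor $\Bor^0_{2+1}
  \to A_\infty(4)/(S,T)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In dimension at most three, $U(r)$-bundles are classified by $c_1$.  So
any bundle structure on $Y_1 \cup_X Y_2$ restricts on $X$ to a bundle
isomorphic to $P_X$, and is glued from bundle structures on $Y_1$ and
$Y_2$.  With Theorem \ref{main}, this gives the composition rule.

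If $Y$ is ascending or descending then $H^2(Y;\Z) \cong \Z$, detected
by the degree on either end.  So a bundle structure exists, and any
two differ only in their boundary identifications, that is, by mapping
cylinders of gauge transformations at the ends.  Their functors
therefore differ by twists, of which there are finitely many.  The
general case follows from Lemma \ref{exist}.
\end{proof}

For $r = 1$ there are no nontrivial twists.  In all other ranks they
cannot be avoided.

\begin{proposition} \label{nogo} {\rm (No coherent choice of bundles)}
Let $r \ge 2$.  There is no choice of bundle structures on the
elementary bordisms for which $Y \mapsto [\Phi(L(Y))]$ extends to a
functor $\Bor^0_{2+1} \to A_\infty(4)/S$.
\end{proposition}

\begin{proof}
Let $X$ be a connected $r$-fold cyclic cover of a surface of genus two,
and let $\tau$ generate the deck group.  The mapping cylinder of $\tau$
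is elementary, and its $r$-th power in $\Bor^0_{2+1}$ is the identity.
Any bundle structure on it is the mapping cylinder of a lift
$\ti\tau: P_X \to P_X$.  By Theorem \ref{main}, the $r$-th power of the
associated functor is $T_{\pm k}$, where $k$ is the class of $f =
\det(\ti\tau^r): X \to S^1$.  It suffices to show that $k \ne 0$ in
$H^1(X;\Z/r)$, and that $T_k \ne \Id$ in $A_\infty(4)/S$ whenever $k
\ne 0$.

Suppose $k = 0$, so that $f = s^r$ for some $s: X \to S^1$.  Since
$\ti\tau^r$ commutes with $\ti\tau$, the function $f$ is
$\tau$-invariant, and so $s \circ \tau$ is a constant multiple of $s$.
Let $\sigma$ be the map of $\Lambda$ given by multiplication by
$s^{-1}$ followed by $\ti\tau$.  Then $\sigma^r$ is multiplication by
$f \prod_{j=0}^{r-1} (s \circ \tau^j)^{-1}$, which is constant.  After
multiplying $\sigma$ by a constant we have $\sigma^r = 1$.  So
$\Lambda$ is pulled back from $X/\langle\tau\rangle$ and $r$ divides
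$d$, a contradiction.

Now let $k \ne 0$.  Choose a standard system of curves
$\alpha_j,\beta_j$ on $X$ with $k(\beta_g) \ne 0$, where $g = g(X) \ge
2$.  Attaching $2$-handles along $\beta_2,\dots,\beta_g$ gives an
ascending bordism $A$ from a torus to $X$.  Attaching them along
$\alpha_2,\dots,\alpha_g$ gives a descending bordism $D$ from $X$ to a
torus.  Choose bundle structures on both.  The moduli space of a torus
is a point, so $L = L(A)$ and $L' = L(D)$ are Lagrangians in $M(X)$.
Since $AD$ is a cylinder, Proposition \ref{compose} shows that they
meet transversely in one point.  Hence $HF(L,L') \ne 0$.  This group
is a unital module over $HF(L,L)$, so $HF(L,L) \ne 0$.

On the other hand, $\beta_g$ bounds a disk in $A$, so it has a lift to
$\Gamma(X)$ that is trivial in $\Gamma(A)$.  Representations in $L$
send this lift to $1$, while those in $t_k(L)$ send it to
$\zeta^{k(\beta_g)} \ne 1$.  Thus $t_k(L) \cap L = \emptyset$ and
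$HF(T_k(L),L) = 0$.  So $T_k$ is not homotopic to a shift of the
identity.
\end{proof}

\end{document}
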